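\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{facs}[theo]{Facts}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\step}[2]{\par\smallskip\noindent{\em #1.} #2\par\smallskip\noindent\ignorespaces}

\begin{document}

\title[The discriminant of a cubic surface as a Gram determinant]{The discriminant of a cubic surface\\ as a Gram determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elsenhans and Jahnel proved that the Galois group of the 27 lines on a smooth cubic surface in pentahedral form lies in the index two subgroup of $W(E_6)$ exactly when $-3$ times the discriminant is a square. We give a short proof by linear algebra, which consists in computing one $6\times6$ Gram determinant in two ways. We also prove by hand their uniqueness theorem for the accumulating quadric.
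\end{abstract}

\maketitle

\section{Introduction}

\begin{ttt}
The Galois group of the 27 lines on a smooth cubic surface over $\bbQ$ is a subgroup of the Weyl group $W(E_6)$. For a surface in pentahedral form with discriminant $\Delta$, A.-S.~Elsenhans and J.~Jahnel \cite[Theorem~2.12]{EJ} showed that it is contained in the index two subgroup $D^1W(E_6)$ if and only if $-3\Delta$ is a square. They trace the result back to H.~Burkhardt \cite{Bu}. T.~Saito \cite{Sa12} proved a far more general theorem, for all smooth hypersurfaces of even dimension. He reports that T.~Ekedahl had treated surfaces by a similar method in an unpublished note of 1993.

These proofs work with a family of surfaces. One constructs a double covering of the parameter space, finds its branch locus, and fixes the remaining constant on an example. In \cite{EJ}, the branching is deduced from the simple connectedness of $\bP^4$ and a machine computation of a Galois group. In \cite{Sa12}, it comes from the $\ell$-adic Picard--Lefschetz formula.
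\end{ttt}

\begin{ttt}
The proof given here looks at the given surface only. The degree two part of its Jacobian ring is a quadratic space of dimension six. In a rational basis, its Gram determinant is $-\Delta$ times a square (Section~\ref{sec2}). Six skew lines provide a second basis, in which the determinant is $3$ times a rational square. The determinant of the change of basis therefore yields a square root of $-3\Delta$, and the Galois group acts on it by the sign character (Section~\ref{sec3}).

No families, fundamental groups, cohomology, or computer calculations are needed. We quote only the classical description of the 27 lines, recalled in \ref{facts}. The argument is valid over every perfect field of characteristic $\neq2,3$.

Section~\ref{sec4} is independent of this. It gives a short proof of the concluding theorem of \cite{EJ}, on quadric surfaces over which the discriminantal covering splits.
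\end{ttt}

\begin{ttt}
The objects we use are borrowed from Hodge theory. Multiplication in the Jacobian ring describes the cup product, by J.~Carlson and P.~Griffiths \cite{CG}; see \cite{LPS} for general ground fields. The element we attach to a line is the Jacobian determinant by which R.~Villaflor Loyola \cite{Vi} expresses cycle classes. Over the complex numbers, Proposition~\ref{table} could be deduced from his work. The idea of reading a determinant character off the discriminant of a cup product form is in \cite{Sa94}, and E.~Bayer-Fluckiger and J-P.~Serre \cite[\S7.3]{BS} relate that form to the 27 lines. Discriminants of the forms on Jacobian rings of homogeneous polynomials are computed by D.~Takeuchi \cite[\S5.3]{Ta}. None of these results is used below. Our contribution is the direct calculation that replaces them.
\end{ttt}

\section{The discriminant and the Jacobian ring}\label{sec2}

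\begin{ttt}\label{setup}
Let $k$ be a perfect field of characteristic $\neq2,3$ and $a_0,\ldots,a_4\in k$. Let $F$ be the restriction of $a_0X_0^3+\ldots+a_4X_4^3$ to the hyperplane $X_0+\ldots+X_4=0$. It defines a cubic surface $S\subset\bP^3$ in {\em pentahedral form}. As in \cite[Remark~2.4]{EJ}, the {\em discriminant} of $S$ is the symmetric polynomial
$$\Delta=\prod\big(\sqrt{p_0}\pm\sqrt{p_1}\pm\sqrt{p_2}\pm\sqrt{p_3}\pm\sqrt{p_4}\big),\qquad p_i=\prod_{j\neq i}a_j\,,$$
the first product being taken over all 16 choices of signs.

We suppose $\Delta\neq0$. Then at most one of the $a_i$ vanishes, and we number them such that $a_1,\ldots,a_4\neq0$. For $b_i:=a_0/a_i$, we have
\begin{equation}\label{norm}
\Delta=p_0^8N,\qquad N:=\prod\big(1\pm\sqrt{b_1}\pm\sqrt{b_2}\pm\sqrt{b_3}\pm\sqrt{b_4}\big).
\end{equation}
\end{ttt}

\begin{defi}
The {\em Jacobian ring} $R=\bigoplus R_d$ is the homogeneous coordinate ring of $\bP^3$ modulo the partial derivatives of $F$. Explicitly,
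$$R=k[X_0,\ldots,X_4]\big/\big(X_0+\ldots+X_4,\;X_1^2-b_1X_0^2,\;\ldots,\;X_4^2-b_4X_0^2\big).$$
\end{defi}

\begin{propo}\label{gram}
The surface $S$ is smooth and $\dim R_2=6$. There is a linear map $\varphi\colon R_4\to k$ such that the bilinear form $\langle f,g\rangle:=\varphi(fg)$ on $R_2$ has determinant in $-\Delta\cdot(k^*)^2$. In particular, this form is non-degenerate.
\end{propo}

\begin{proof}
We put $X_0=1$ and, at first, ignore the linear equation. That is, we consider
$$A:=k[X_1,\ldots,X_4]/(X_1^2-b_1,\ldots,X_4^2-b_4),\qquad\lambda:=1+X_1+\ldots+X_4\in A.$$
This algebra is a tensor product of four algebras of dimension two, and $X_i$ acts on the $i$-th one with eigenvalues $\pm\sqrt{b_i}$. Hence multiplication by $\lambda$ has determinant $N$, and $\lambda$ is a unit. A singular point of $S$ would be a common zero of the relations defining $R$. It would have $X_0\neq0$ and so give a homomorphism $A\to\kb$ killing $\lambda$. Thus $S$ is smooth.

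The 16 squarefree monomials are a basis of $A$. Let $A_d$ be the span of those of degree $\leq d$ and let $\tau\colon A\to k$ be the coefficient of $X_1X_2X_3X_4$. On a product of two basis elements, $\tau$ is $1$ if they are complementary and $0$ otherwise. The Gram matrix of $\tau(fg)$ is therefore the permutation matrix of eight transpositions, and has determinant $1$. Consequently, the form
$$[f,g]:=\tau(fg/\lambda)$$
on $A$ has determinant $1/N$.

The subspace $U:=\lambda A_1\subset A_2$ is orthogonal to $A_2$, because $\tau(A_3)=0$. The spaces $U\subset A_2\subset A$ have dimensions $5$, $11$, and $16$. In a basis adapted to them, the Gram matrix of $[\;,\,]$ is
$$\begin{pmatrix}0&0&T\\0&\Gamma&*\\T^t&*&*\end{pmatrix},$$
with blocks of sizes $5$, $6$, and $5$. Its determinant is $(-1)^5(\det T)^2\det\Gamma$. By (\ref{norm}), we get $\det\Gamma\in-\Delta\cdot(k^*)^2$.

Finally, putting $X_0=1$ identifies $R_2$ with $A_2/U$. For a quartic form $f$, let $\varphi(f):=\tau(f(1,X_1,\ldots,X_4)/\lambda)$. This is well defined on $R_4$, again since $\tau(A_3)=0$, and $\Gamma$ is a Gram matrix of $\langle\;,\,\rangle$.
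\end{proof}

\section{The 27 lines and the index two subgroup}\label{sec3}

\begin{facs}[{\cite[V.4]{Ha}, \cite[Chapter IV]{Ma}}]\label{facts}
Consider a smooth cubic surface over $\kb$ and let $h$ be the class of a plane section.
\begin{enumerate}
\item[i)] There are 27 lines on the surface. Each meets exactly ten others, and there exist six mutually skew ones. The plane through two intersecting lines cuts out three distinct lines.
\item[ii)] The Picard group has rank seven. One has $h^2=3$ and, for each line, $h\cdot\ell=1$ and $\ell^2=-1$.
\item[iii)] The permutations of the lines that preserve incidence form the group $W(E_6)$. It acts on $h^\perp\subset\Pic\otimes\,\bbQ$ by its reflection representation. The index two subgroup $D^1W(E_6)$ is the kernel of the determinant $\varepsilon\colon W(E_6)\to\{\pm1\}$ of this action.
\end{enumerate}
\end{facs}

\begin{defi}
Write $\Rb:=R\otimes_k\kb$ and $\omega:=dX_1\wedge\ldots\wedge dX_4$. Let $\ell$ be a line on $S_{\kb}$, given in $\bP^3$ by linear equations $x=y=0$. Then $F=xf+yg$ for some quadratic forms $f$ and $g$. We define $c_\ell\in\Rb_2$ to be the class of the quadratic form
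$$\frac{dx\wedge dy\wedge df\wedge dg}{\omega}\,.$$
\end{defi}

\begin{lem}\label{class}
{\rm a)} The class $c_\ell$ depends on $\ell$ only. In particular, $\sigma(c_\ell)=c_{\sigma\ell}$ for all $\sigma\in\Gal(\kb/k)$.

\noindent
{\rm b)} One has $xc_\ell=yc_\ell=0$ in $\Rb$.

\noindent
{\rm c)} One has $\langle c_\ell,c_\ell\rangle\neq0$.
\end{lem}

\begin{proof}
Choose linear forms $u,v$ such that $dx\wedge dy\wedge du\wedge dv=\omega$. With subscripts denoting partial derivatives,
$$c_\ell=f_ug_v-f_vg_u,\qquad F_u=xf_u+yg_u,\qquad F_v=xf_v+yg_v.$$

\noindent
a) A linear change of $(x,y)$, together with the contragredient change of $(f,g)$, leaves $dx\wedge dy\wedge df\wedge dg$ unaltered. For fixed $x$ and $y$, the only freedom is to replace $(f,g)$ by $(f+yL,\,g-xL)$ for a linear form $L$. This adds $L_uF_v-L_vF_u$, which is zero in $\Rb$.

\smallskip\noindent
b) We have $xc_\ell=F_ug_v-F_vg_u$ and $yc_\ell=f_uF_v-f_vF_u$.

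\smallskip\noindent
c) On $\ell$, the partial derivatives of $F$ restrict to $f|_\ell,g|_\ell,0,0$. Since $S$ is smooth, $f|_\ell$ and $g|_\ell$ define a map $\ell\to\bP^1$ of degree two. Choose $u,v$ to vanish at its two ramification points. Then $f|_\ell,g|_\ell$ span the same space as $u^2,v^2$. Hence $\Rb/(x,y)=\kb[u,v]/(u^2,v^2)$, and $c_\ell$ maps to a non-zero multiple of $uv$. Thus $c_\ell\neq0$ and
$$\Rb_2=\kb\,c_\ell+x\Rb_1+y\Rb_1.$$
By b), $c_\ell$ is orthogonal to the last two summands. As the form is non-degenerate, it is not orthogonal to itself.
\end{proof}

\begin{propo}\label{table}
There is a constant $\kappa\in k^*$ such that, for all lines $\ell,m$ on $S_{\kb}$,
$$\langle c_\ell,c_m\rangle=\kappa\,(1-3\,\ell\cdot m).$$
\end{propo}

\begin{proof}
We have to find $4\kappa$ for equal lines, $\kappa$ for skew lines, and $-2\kappa$ for lines that meet in a point.

\step{First step}{Skew lines and equal lines.}
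Let $\ell$ and $m$ be given by $x=y=0$ and $u=v=0$, where $dx\wedge dy\wedge du\wedge dv=\omega$. Then $F=G+H$, with $G$ of bidegree $(1,2)$ and $H$ of bidegree $(2,1)$ in $(x,y)$ and $(u,v)$. Euler's identity gives
\begin{align*}
F&=x\,(G_x+\tfrac12H_x)+y\,(G_y+\tfrac12H_y)\\
 &=u\,(\tfrac12G_u+H_u)+v\,(\tfrac12G_v+H_v).
\end{align*}
The derivatives $H_{xu},H_{xv},H_{yu},H_{yv}$ lie in the ideal $(x,y)$. Therefore,
$$c_\ell\equiv G_{xu}G_{yv}-G_{xv}G_{yu}\equiv4c_m\pmod{(x,y)}.$$
Lemma~\ref{class}.b) yields $c_\ell^2=4c_\ell c_m$. By symmetry, this equals $c_m^2$ as well.

Any two lines are skew to a common third one, since $2\cdot11<27$. Hence $\langle c_\ell,c_\ell\rangle=:4\kappa$ is the same for all lines. By Lemma~\ref{class}.a) and c), $\kappa$ is Galois invariant and non-zero.

\step{Second step}{Intersecting lines.}
Let the plane $x=0$ cut out three lines $\ell_1,\ell_2,\ell_3$. Then $F=xf+y_1y_2y_3$, where $\ell_i$ is given by $x=y_i=0$. The identity $d(d(y_1y_2y_3))=0$ says that
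$$dy_1\wedge d(y_2y_3)+dy_2\wedge d(y_1y_3)+dy_3\wedge d(y_1y_2)=0.$$
Wedging with $dx\wedge df$, we obtain $c_{\ell_1}+c_{\ell_2}+c_{\ell_3}=0$. It follows that $4\kappa=\langle c_{\ell_3},c_{\ell_3}\rangle=8\kappa+2\langle c_{\ell_1},c_{\ell_2}\rangle$.
\end{proof}

\begin{theo}[{\cite[Theorem~2.12]{EJ} for $k=\bbQ$}]\label{criterion}
Let $S$ be a cubic surface in pentahedral form over $k$ with $\Delta\neq0$. Then the image of $\Gal(\kb/k)$ in $W(E_6)$ lies in $D^1W(E_6)$ if and only if $-3\Delta$ is a square in $k$.
\end{theo}

\begin{proof}
Choose six skew lines $e_1,\ldots,e_6$. The integer matrix $(1-3\,e_i\cdot e_j)$ has $4$ on the diagonal and $1$ elsewhere, so its determinant is $3^5\cdot9=3^7$. Since
$$(3\ell-h)\cdot(3m-h)=-3\,(1-3\,\ell\cdot m)$$
for any two lines, the classes $3e_i-h$ form a basis of $h^\perp$, and
$$\det(1-3\,\sigma e_i\cdot e_j)=\varepsilon(\sigma)\,3^7\qquad\text{for all }\sigma\in\Gal(\kb/k).$$

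Fix a $k$-basis of $R_2$ with Gram matrix $\Gamma$. By Proposition~\ref{gram}, $\det\Gamma=-\Delta r^2$ for some $r\in k^*$. Let $C$ be the matrix whose rows are the coordinates of $c_{e_1},\ldots,c_{e_6}$, and put $\delta:=\det C$. The entries of $\sigma(C)\,\Gamma\,C^t$ are the products $\langle c_{\sigma e_i},c_{e_j}\rangle$. Taking determinants and using Proposition~\ref{table}, we find
$$-\Delta r^2\,\sigma(\delta)\,\delta=\varepsilon(\sigma)\,3^7\kappa^6.$$
For $\sigma=1$, this shows that $\delta\neq0$ and that $w:=3^4\kappa^3/(r\delta)$ satisfies $w^2=-3\Delta$. For arbitrary $\sigma$, it then gives $\sigma(w)=\varepsilon(\sigma)w$. Hence $w\in k$ if and only if $\varepsilon$ is trivial on $\Gal(\kb/k)$.
\end{proof}

\section{The accumulating quadric}\label{sec4}

\begin{ttt}
From now on, $k=\bbQ$. In the coordinates $x_i=1/a_i$, the discriminant becomes, up to a square, the octic form
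$$\Delta'=\prod\big(\sqrt{x_0}\pm\sqrt{x_1}\pm\sqrt{x_2}\pm\sqrt{x_3}\pm\sqrt{x_4}\big).$$
The covering $w^2=-3\Delta'$ of $\bP^4$ {\em splits} over a smooth surface $Z$ if $-3\Delta'|_Z$ is the square of a section of $\mathcal{O}_Z(4)$ defined over $\bbQ$. Elsenhans and Jahnel found that this happens for the quadric surface $Q$ with equations
\begin{align*}
x_0+x_1+x_2&=3(x_3+x_4),\\
x_0^2+x_1^2+x_2^2-x_0x_1-x_0x_2-x_1x_2&=9x_3x_4.
\end{align*}
(Their quadratic equation differs from this one by a multiple of the linear one.)

They also proved the following characterization of $Q$. We keep their division into two cases. Passing to the dual quadric replaces their computations with $9\times10$ matrices, and one Taylor coefficient replaces their machine computation of a discriminant.
\end{ttt}

\begin{theo}[{\cite[Theorem~6.2]{EJ}}]
Let $Z\subset\bP^4_\bbQ$ be a smooth quadric surface over which the covering splits. Suppose that each hyperplane $x_i=0$ is tangent to $Z$, at a point whose other four coordinates consist of two pairs of equal numbers. Then $Z=Q$, up to a permutation of the coordinates.
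\end{theo}

\begin{proof}
The surface $Z$ is given by a non-degenerate quadratic form on a hyperplane $V\subset\bbQ^5$. Pull the inverse form on $V^*$ back to $(\bbQ^5)^*$. This yields a symmetric $5\times5$ matrix $M$ of rank four such that
$$Z=\{\,M\xi\mid\xi^tM\xi=0,\ M\xi\neq0\,\}.$$
The hyperplane $\xi$ cuts out a tangent plane exactly when $\xi^tM\xi=0$ and $M\xi\neq0$, and $M\xi$ is then the point of tangency. Thus $M$ has zero diagonal, and its columns are the five points of tangency.

Label the edge $ij$ of the complete graph on $\{0,\ldots,4\}$ by $M_{ij}$. By assumption, each label occurs an even number of times at each vertex. The ten edges are therefore partitioned into cycles, on each of which the label is constant. Their lengths are $5,5$ or $3,3,4$.

\step{First case}{Two pentagons.}
After renumbering, $M$ is the circulant matrix with first row $(0,\alpha,\beta,\beta,\alpha)$. Its eigenvalues are $2(\alpha+\beta)$ and $\frac12\big(-\alpha-\beta\pm\sqrt5(\alpha-\beta)\big)$. As $M$ is rational, singular, and non-zero, we may scale such that $\alpha=1$ and $\beta=-1$. Then $\xi=(2,1,2,0,0)^t$ gives the rational point $(-1:4:-1:-1:-1)$ of $Z$. There, $\Delta'=\prod(2\pm i\pm i\pm i\pm i)>0$, so the covering does not split.

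\step{Second case}{Two triangles and a quadrangle.}
The triangles have exactly one vertex in common. Say they are $012$ and $034$, with labels $\alpha$ and $\beta$. Then
$$M=\begin{pmatrix}
0&\alpha&\alpha&\beta&\beta\\
\alpha&0&\alpha&\gamma&\gamma\\
\alpha&\alpha&0&\gamma&\gamma\\
\beta&\gamma&\gamma&0&\beta\\
\beta&\gamma&\gamma&\beta&0
\end{pmatrix},\qquad\det M=2\alpha^2\beta^2(4\gamma-\alpha-\beta).$$
If $\alpha$ or $\beta$ were zero, three columns would lie in a one-dimensional space, and the rank would be at most three. So we may take $\alpha=1$, $\beta=t\neq0$, and $\gamma=(1+t)/4$. Interchanging the triangles replaces $t$ by $1/t$.

Put $s=\xi_0+\frac14(\xi_1+\ldots+\xi_4)$, $y=\frac14(\xi_2-\xi_1)$, and $z=\frac t4(\xi_4-\xi_3)$. For $x=M\xi$, we have
$$x_{1,2}=\tfrac14x_0+s\pm2y,\qquad x_{3,4}=\tfrac14x_0+ts\pm2z,\qquad\xi^tM\xi=2x_0s-8y^2-8z^2/t.$$
Hence the chart $x_0=4$ of $Z$ is the affine plane with coordinates $y,z$, embedded by
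$$x_{1,2}=(1\pm y)^2+z^2/t,\qquad x_{3,4}=(1\pm z)^2+ty^2.$$

We expand $\Delta'$ in powers of $y$. Let $\rho:=\sqrt{1+z^2/t}$. Modulo $y^2$, we have $\sqrt{x_{1,2}}\equiv\rho\pm y/\rho$ and $\sqrt{x_{3,4}}\equiv1\pm z$. The 16 factors of $\Delta'$ are thus congruent to
$$2(c\pm y/\rho)\quad\text{and}\quad2(c\pm\rho),\qquad\text{for }c=0,\ 2,\ 1+z,\ 1-z.$$
The four factors with $c=0$ contribute $16y^2+O(y^3)$. Each other $c$ contributes $16c^2(c^2-\rho^2)+O(y)$. Altogether,
$$\Delta'=2^{18}z^2(1-z^2)^2\,\big(3-z^2/t\big)\big((1-1/t)^2z^2-4\big)\,y^2+O(y^3).$$
Since $-3\Delta'$ is a square in $\bbQ[y,z]$, all roots of the coefficient of $y^2$ have even multiplicity. In particular, its last factor must vanish for $z^2=3t$. This means $3(t-1)^2=4t$, so $t=3$ or $t=\frac13$.

We may assume $t=\frac13$. On our chart, $s=y^2+3z^2$, $x_{1,2}=1+s\pm2y$, and $3x_{3,4}=3+s\pm6z$. Both sides of the linear equation of $Q$ are equal to $6+2s$. The quadratic equation reads $(3-s)^2+12y^2=(3+s)^2-36z^2$, which is true. Hence $Z\subseteq Q$, and the two quadric surfaces coincide.
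\end{proof}

\end{document}
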